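# Non-existence in the $L_p$ Minkowski problem on great subspheres: sharp thresholds, even measures and finite supports

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saroglou proved that the uniform measure on a great subsphere is not an $L_p$ surface area measure for any $p<1$. Let the subsphere span a $k$-dimensional subspace of $\mathbb R^n$. We show that non-existence extends to all measures on the subsphere that dominate the uniform one exactly when $p\le n+2-2k$. For every $p<1$ it extends to all densities whose values differ by a factor of at most $n/k$. For $k\ge2$ it extends to a weak neighbourhood exactly when $p\ge0$. We also prove non-existence for all even measures in a large range of parameters, and we disprove Saroglou's suggestion about finitely supported measures.

## 1. Introduction

Throughout, $n\ge2$ and $p<1$. Let $K\subset\mathbb R^n$ be a convex body containing the origin $o$, possibly on its boundary. Write $h_K$ for its support function and $S_K$ for its surface area measure. Its $L_p$ surface area measure is $S_p(K)=h_K^{1-p}S_K$. We call a measure *realizable* if it equals $S_p(K)$ for some such $K$. No symmetry of $K$ is assumed.

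Let $H$ be a subspace of dimension $1\le k\le n-1$, and put $\mathbb S_H=\mathbb S^{n-1}\cap H$. Let $\mathcal M_H$ be the set of finite Borel measures concentrated on $\mathbb S_H$, and let $\mu_H\in\mathcal M_H$ be the $(k-1)$-dimensional Hausdorff measure on $\mathbb S_H$.

### Previous results

For $0<p<1$, Chen, Li and Zhu [CLZ] proved that every measure not concentrated on a great subsphere is realizable. Bianchi, Böröczky, Colesanti and Yang [BBCY] added the nonzero measures whose support has positive hull different from its linear hull. They showed that an antipodal pair is never the support of a realizable measure, and conjectured that this is the only obstruction for $0<p<1$.

Saroglou [S] disproved the conjecture by showing that **$\mu_H$ is not realizable for any $p<1$**. The argument in his closing remark also covers densities bounded below when $p\le1-k$. He suggested that the conjecture might still hold for finitely supported measures.

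For $p=0$, Böröczky and Hegedűs [BHe] found restrictions on the masses of antipodal points. I know of no other non-existence results for $\mathcal M_H$. The recent characterizations of Shan [Sh] for $p<0$ require the origin to be an interior point, which excludes $\mathcal M_H$ from the outset.

### New results

**Theorem 1 (densities).**

(a) If $\mu\in\mathcal M_H$ is realizable, then there is $u\in\mathbb S_H$ with
$$\int|v-u|^{-(n-k+1-p)}\,d\mu(v)<\infty .$$
Consequently, if $p\le n+2-2k$, then no $\mu\in\mathcal M_H$ with $\mu\ge\varepsilon\mu_H$ for some $\varepsilon>0$ is realizable.

(b) If $p>n+2-2k$, then $\phi\mu_H$ is realizable for some positive continuous function $\phi$. For fixed $p$ and $n-k$, one can arrange that $\max\phi/\min\phi\to1$ as $n\to\infty$.

(c) For every $p<1$ and every $k$, the measure $\phi\mu_H$ is not realizable if
$$0<\sup\phi\le\frac nk\,\inf\phi .$$

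Saroglou's theorem is the case $\phi\equiv1$ of (c). By (b), the range in (a) is exact, and $n/k$ cannot be replaced by an absolute constant greater than $1$.

**Theorem 2 (weak perturbations).** Let $k\ge2$. Then $\mu_H$ has a weak neighbourhood in $\mathcal M_H$ containing no realizable measure if and only if $p\ge0$.

**Theorem 3 (even measures).** No even measure in $\mathcal M_H$ is realizable in any of the following cases:

(a) $k\le2$ and $p<1$;

(b) $k\le0.88\,n$ and $0\le p<1$;

(c) $k$ is arbitrary and $0<1-p\le c_0/\log\log(n+1)$, where $c_0>0$ is an absolute constant;

(d) $p<0$ and $n\ge(3k)^{1-p}$.

Together with [CLZ], this settles existence for even data when $0<p<1$ and either $n\le8$ or $p$ is as in (c). In those cases an even measure is realizable if and only if it is not concentrated on a great subsphere.

**Theorem 4 (finite supports).** Let $\sigma_k=\sum_{i=1}^k(\delta_{e_i}+\delta_{-e_i})$.

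(a) If $-2\le p<1$, then no even measure supported on fewer than $n$ antipodal pairs is realizable. In particular, $\sigma_k$ is not realizable for any $k<n$.

(b) If $p<-2$, then $\sigma_{n-1}$ is realizable for all sufficiently large $n$.

(c) Let $3\le k<n$. Then $\sigma_k$ is realizable for all sufficiently negative $p$. For every $p<1$, some measure with the same support as $\sigma_k$ is realizable.

Thus the finite-support suggestion of [S] fails for every $n\ge3$ and every $0<p<1$. By Theorem 2, every sufficiently fine discretization of $\mu_H$ with $k\ge2$ is also a counterexample. Parts (a) and (c) show that, for $n\ge4$ and $0<p<1$, no condition on the support alone characterizes realizability. Part (c) also shows that the bound $k\le2$ in Theorem 3(a) is optimal. The case $p=0$ of part (a) can alternatively be deduced from [BHe].

The proof of Theorem 3(c) also gives a symmetry theorem.

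**Theorem 5.** If $0<1-p\le 1/(4\log(n+1))$ and $S_p(K)$ is even, then $K=-K$.

I do not obtain a characterization of all realizable measures. I also do not know whether Theorem 3 holds for all $k<n$ and all $0\le p<1$.

## 2. Preliminaries

Put $q=1-p>0$ and $m=n-k$. Since $S_p(tK)=t^{n-p}S_p(K)$, positive multiples of realizable measures are realizable. Standard facts about convex bodies are taken from [Sch].

### Quoted results

Let $Q$ be a convex body of volume $V(Q)=1$ with centroid $o$. We use the classical inclusion $-Q\subset nQ$ and the following four results.

**(Q1)** (Böröczky–Henk [BH].) $\int_{\mathbb S_H}h_Q\,dS_Q\le k$.

**(Q2)** (Milman–Pajor [MP].) $V(Q\cap-Q)\ge2^{-n}$.

**(Q3)** (Liu–Sun–Xiong [LSX]; the symmetric case is due to [O].) For every convex body $L$ with centroid $o$,
$$\int h_Q\log\frac{h_L}{h_Q}\,dS_Q\ge\log V(L).$$

**(Q4)** (Bizeul–Klartag [BK].) There are absolute constants $C\ge e$ and $\alpha>0$ such that $V((-Q)\cap\beta Q)\ge0.99$ for $\beta=C\log^\alpha(n+1)$. This is their partial containment theorem for two isotropic bodies, applied to an isotropic linear image of $Q$ and its negative.

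The results (Q3) and (Q4) are quoted from preprints. We use (Q3) only for Theorems 3(b), 3(c) and 5, and (Q4) only for Theorem 3(c).

### The basic lemma

Let $\mu=S_p(K)$. In non-existence proofs we may assume $V(K)=1$. Write $h=h_K$ and $S=S_K$, and let $c$ be the centroid of $K$. Put
$$\gamma(v)=\langle c,v\rangle,\qquad A=h-\gamma=h_{K-c}>0,\qquad Z=\{v\in\mathbb S^{n-1}:h(v)=0\}.$$
Let $S_+$ be the restriction of $S$ to the complement of $Z$. Then $\mu(Z)=0$ and $S_+=h^{-q}\mu$. Finally, put
$$b=\int v\,dS_+(v),\qquad N=\langle c,b\rangle=\int\gamma\,dS_+ .$$

**Lemma 6.** We have
$$\langle x,b\rangle=\int_Z|\langle x,v\rangle|\,dS(v)\ge0\qquad\text{for all }x\in K,\tag{1}$$
$$\int h\,dS_+=n,\qquad\int A\,dS_+=n-N,\qquad\int_ZA\,dS=N.\tag{2}$$
If $\mu\in\mathcal M_H$, then $b\in H$ and $N\ge m$. In particular, $b\ne o$.

*Proof.* Since $\int v\,dS=o$, we have $b=-\int_Zv\,dS$. Also $\langle x,v\rangle\le0$ for $x\in K$ and $v\in Z$. This gives (1). The identities (2) follow from $\int h\,dS=\int A\,dS=n$.

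If $\mu\in\mathcal M_H$, then $S_+$ is concentrated on $H$, so $b\in H$. By (Q1) applied to $K-c$, we get $n-N\le\int_{\mathbb S_H}A\,dS\le k$. ∎

### A fibre formula and a construction

Let $L=K|H$ be the orthogonal projection of $K$. Let $\nu$ be the outer unit normal of $L$ in $H$, defined almost everywhere on the relative boundary $\partial L$. Put $g(x)=\mathcal H^m(K\cap(x+H^\perp))$.

A point of $K$ has outer normal $v\in\mathbb S_H$ exactly when its projection is a point of $\partial L$ with outer normal $v$. On $\partial L\times H^\perp$, the measure $\mathcal H^{n-1}$ is the product measure. Hence, for Borel sets $E\subset\mathbb S_H$,
$$S_p(K)(E)=\int_{\nu^{-1}(E)}\langle x,\nu(x)\rangle^q\,g(x)\,d\mathcal H^{k-1}(x).\tag{3}$$

All our examples are built as follows. Take $e\in H\setminus\{o\}$ and a convex body $L$ in $H$ with $o\in L\subset\{x:\langle x,e\rangle\ge0\}$. Define
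$$K(L)=\{x+y:\ x\in L,\ y\in H^\perp,\ |y|\le\langle x,e\rangle\}.$$
This is the intersection of the cylinder $L+H^\perp$ with a convex cone with apex $o$. At a regular boundary point, the normal is either a normal of the cone, where the support function vanishes, or a vector in $H$. So $S_p(K(L))\in\mathcal M_H$. It is given by (3) with $g(x)=\omega_m\langle x,e\rangle^m$, where $\omega_m$ is the volume of the unit $m$-ball.

## 3. Proof of Theorem 1

### Part (a)

The measure $S$ is not concentrated on a great subsphere, while $S_+$ is concentrated on $H$. So there is $\eta>0$ such that
$$\int_Z|\langle y,v\rangle|\,dS=\int|\langle y,v\rangle|\,dS\ge\eta|y|\qquad\text{for all }y\in H^\perp .$$
If $x_1,x_2\in K$ both project to $x\in L=K|H$, then this and (1) give
$$\eta|x_1-x_2|\le\langle x_1,b\rangle+\langle x_2,b\rangle=2\langle x,b\rangle .$$
Put $u=-b/|b|$. It follows that $g(x)\le C_1\langle x,-u\rangle^m$, where the constants $C_i$ may depend on $K$ and $p$.

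Let $x\in\partial L$ have normal $v$. The numbers $\langle x,v\rangle$ and $\langle x,-u\rangle$ are nonnegative, and their sum is $\langle x,v-u\rangle\le C_2|v-u|$. The integrand in (3) is therefore at most $C_3|\nu(x)-u|^{m+q}$. Hence $\mu(\{u\})=0$ and
$$\int|v-u|^{-(m+q)}\,d\mu\le C_3\,\mathcal H^{k-1}(\partial L)<\infty .$$
The same integral with respect to $\mu_H$ is infinite when $m+q\ge k-1$, that is, when $p\le n+2-2k$. ∎

### Part (b)

Now $m+q<k-1$. Identify $H$ with $\mathbb R^{k-1}\times\mathbb R$ and take $e=e_k$. Given a positive, continuous, integrable function $R$ on $(0,\pi]$, define
$$\rho(\theta)=-\int_\theta^\pi R(s)\cos s\,ds,\qquad\tau(\theta)=\int_0^\theta R(s)\sin s\,ds .$$
Suppose $\rho(0)\ge0$. Then $(\rho,\tau)$ is the profile of a convex body of revolution $L$. Its base is the disc of radius $\rho(0)$ centred at $o$, and $R$ is the radius of curvature of the profile.

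For $\xi\in\mathbb S^{k-2}$, the normal at $(\rho\xi,\tau)$ is $(\xi\sin\theta,-\cos\theta)$. By (3), $S_p(K(L))=\phi\mu_H$, where
$$\phi=\omega_m\,\tau^m\,h^q\,R\,\Big(\frac{\rho}{\sin\theta}\Big)^{k-2},\qquad h=\rho\sin\theta-\tau\cos\theta .\tag{4}$$
The only outer unit normal of $L$ at $o$ is $-e_k$, and $\rho/\sin\theta\to R(\pi)$ as $\theta\to\pi$. So $\phi$ is positive and continuous for $0<\theta\le\pi$.

Take $R(\theta)=\theta^{a-1}\exp(\lambda\theta)$ with $a=(k-1-m-q)/(m+1)>0$. For large $\lambda$ we have $\rho(0)>0$. As $\theta\to0$, we have $\tau\sim\theta^{a+1}/(a+1)$ and $h\sim\rho(0)\theta$. The total exponent of $\theta$ in (4) is
$$m(a+1)+q+(a-1)-(k-2)=0 .$$
So $\phi$ has a finite positive limit at $\theta=0$. This proves the first assertion.

For the second, fix $p$, $m$ and $\delta>0$. Choose a smooth function $w$ on $[0,\pi]$ that equals $1-\cos\theta$ near both endpoints, is constant near $\pi/2$, and satisfies $|\log(w/(1-\cos\theta))|\le\delta$. Put $\varepsilon=(m+q)/(k-1+m+q)$, which tends to $0$ as $n\to\infty$. Take
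$$\rho=w^{-\varepsilon}\sin\theta,\qquad R=w^{-\varepsilon}\Big(1-\varepsilon\frac{w'}{w}\tan\theta\Big)=w^{-\varepsilon}(1+O(\varepsilon)).$$
Here and below the error terms are uniform in $\theta$. For large $n$, the function $R$ is positive and integrable, $\rho'=R\cos\theta$, and $\rho(0)=\rho(\pi)=0$.

The derivative of $(1-\cos\theta)w^{-\varepsilon}$ is $w^{-\varepsilon}\sin\theta\,(1+O(\varepsilon))$. Hence $\tau$, and then also $h$, equals $(1-\cos\theta)w^{-\varepsilon}(1+O(\varepsilon))$. By (4) and the choice of $\varepsilon$,
$$\phi=\omega_m\Big(\frac{1-\cos\theta}{w}\Big)^{m+q}(1+O(\varepsilon)).$$
Each factor in (4) is asymptotic to a constant times a power of $\theta$ at $0$, so $\phi$ is continuous there too. Since $\delta$ is arbitrary, the second assertion follows. ∎

### Part (c)

We combine the reflection comparison of [S] with the bound $N\ge m$. Suppose $S_p(K)=\phi\mu_H$, and put $\Lambda=n/k$. Then $h>0$ almost everywhere on $\mathbb S_H$, and $S_+$ has density $a=\phi h^{-q}$ with respect to $\mu_H$.

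Let $\Omega=\{v\in\mathbb S_H:\langle v,b\rangle>0\}$. For $v\in\Omega$, let $v'=v-2\langle v,b\rangle b/|b|^2$ be its reflection in $b^\perp$. A prime on a function will denote evaluation at $v'$.

By (1) we have $h\ge h'$, and therefore $a\le\Lambda a'$. Also $\gamma-\gamma'=2N\langle v,b\rangle/|b|^2>0$. Thus
$$\int_\Omega(\gamma-\gamma')(a-a')\,d\mu_H=\frac{2N}{|b|^2}\int\langle v,b\rangle\,dS_+=2N .$$
On the other hand, $\gamma-\gamma'\le h+A'$. The positive part of $a-a'$ is at most $(1-1/\Lambda)a$, and also at most $(\Lambda-1)a'$. Using (2) and $n-N\le k$, we obtain
$$2N\le\Big(1-\frac1\Lambda\Big)\int_\Omega ha\,d\mu_H+(\Lambda-1)\int_\Omega A'a'\,d\mu_H<\Big(1-\frac1\Lambda\Big)n+(\Lambda-1)k=2m .$$
The inequality is strict because the opposite hemisphere contributes positively to $\int h\,dS_+$. This contradicts Lemma 6. ∎

## 4. Proof of Theorem 2

### The case $0\le p<1$

Suppose that $\mu_j=S_p(K_j)\in\mathcal M_H$ converge weakly to $\mu_H$. Dilate $K_j|H$ to a body $L_j$ with $\max_{x\in L_j}|x|=1$. Let $h_j$ be its support function, and let $c_j\in L_j$ be the image of the centroid of $K_j$.

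In scale-invariant form, Lemma 6 says that
$$\int(h_j(v)-\langle x,v\rangle)\,h_j^{-q}\,d\mu_j\le\int h_j^p\,d\mu_j\qquad\text{for all }x\in L_j .\tag{5}$$
For $x=c_j$, the right side may be multiplied by $k/n$. When $p=0$, we read $h_j^p$ as $1$.

Pass to a subsequence with $L_j\to L$ and $c_j\to c\in L$. The compact convex set $L$ contains $o$ and a unit vector, but it may have dimension less than $k$. Put $h=h_L$. Since $p\ge0$, the right side of (5) tends to $I=\int h^p\,d\mu_H\in(0,\infty)$.

The integrand on the left of (5) is nonnegative. So we may replace $h_j^{-q}$ by $(h_j+\varepsilon)^{-q}$ and pass to the limit:
$$\int(h(v)-\langle x,v\rangle)(h+\varepsilon)^{-q}\,d\mu_H\le I\qquad\text{for all }x\in L,\ \varepsilon>0 .$$
For $x=c$ the bound is $kI/n$.

Let $\varepsilon\downarrow0$. Taking any $x\ne o$ in $L$ and using $\mu_H(x^\perp)=0$, we see that $h>0$ almost everywhere. By monotone convergence, $\langle x,v\rangle h^{-q}$ is integrable for all $x\in L$, and hence for all $x\in\operatorname{span}L$. Define $b\in\operatorname{span}L$ by
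$$\langle x,b\rangle=\int\langle x,v\rangle h^{-q}\,d\mu_H\qquad\text{for }x\in\operatorname{span}L .$$
Then $\langle x,b\rangle\ge0$ on $L$. Moreover $\langle c,b\rangle\ge mI/n$, so $b\ne o$.

With $\Omega$ and $v'$ as in Section 3, we again have $h\ge h'$ on $\Omega$. Therefore
$$|b|^2=\int_\Omega\langle b,v\rangle\big(h^{-q}-(h')^{-q}\big)\,d\mu_H\le0,$$
a contradiction.

### The case $p<0$

Fix $0<\theta_0<\pi/2$. Define an increasing homeomorphism $\theta:[0,1]\to[-\theta_0,\theta_0]$ by
$$s^{m+1}=C_0\int_{-\theta_0}^{\theta(s)}\cos^{k-2+p}\vartheta\,d\vartheta,$$
where $C_0$ is the normalizing constant. The function $f(s)=-\int_0^s\tan\theta(r)\,dr$ is concave. For small $\varepsilon>0$, take $e=e_k$ and
$$L_\varepsilon=\{(x,\varepsilon s)\in\mathbb R^{k-1}\times\mathbb R:\ 0\le s\le1,\ |x|\le1+\varepsilon f(s)\}.$$

Apply (3) to $K(L_\varepsilon)$. The bottom of $L_\varepsilon$ contributes nothing. The top contributes $O(\varepsilon^{m+q})$, which is $o(\varepsilon^{m+1})$ because $q>1$.

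At the lateral point with parameters $(\xi,s)\in\mathbb S^{k-2}\times[0,1]$, the normal is $(\xi\cos\theta,\sin\theta)$. The support function there is $\cos\theta+O(\varepsilon)$, and $g=\omega_m(\varepsilon s)^m$. The area element is $(1+O(\varepsilon))\,\varepsilon\,ds\,d\xi/\cos\theta$.

Hence $\varepsilon^{-m-1}S_p(K(L_\varepsilon))$ converges to the image, under the normal map, of
$$\omega_ms^m\cos^{-p}\theta\,ds\,d\xi=\frac{\omega_mC_0}{m+1}\cos^{k-2}\theta\,d\theta\,d\xi .$$
This image is a positive multiple of $\mu_H$ restricted to the band $|v_k|\le\sin\theta_0$. Rescaling and letting $\theta_0\to\pi/2$ shows that $\mu_H$ is a limit of realizable measures in $\mathcal M_H$. ∎

## 5. Proofs of Theorems 3 and 5

Let $\mu=S_p(K)$ be even, with $V(K)=1$, and use the notation of Lemma 6. Then $h(v)$ and $h(-v)$ are both positive for $\mu$-almost every $v$. For a bounded Borel function $\psi$,
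$$\int\psi\,dS_+=\frac12\int\big[\psi(v)h(v)^{-q}+\psi(-v)h(-v)^{-q}\big]\,d\mu(v).\tag{6}$$
Put $t=h(v)/h(-v)$. The bracket in (6) is even in $v$. So $\int\psi\,dS_+\le0$ whenever
$$\psi(v)+t^q\psi(-v)\le0\qquad\text{for all }v\in\operatorname{supp}\mu\text{ with }0<t\le1 .\tag{7}$$

Put $Q=K-c$ and $r=r(v)=A(-v)/A(v)$. Since $-Q\subset nQ$, we have $1/n\le r\le n$. From $h(v)+h(-v)=A(v)+A(-v)$ we obtain
$$\gamma(v)=A(v)\,\frac{rt-1}{1+t}.\tag{8}$$

### Proof of Theorem 3(a)

By (1), $h(-b)=0$. If $k=1$, this means that $\mu$ vanishes at one of the two points of $\mathbb S_H$. Evenness then gives $\mu=0$, contradicting (2).

Let $k=2$, and choose coordinates in $H$ with $b=|b|e_2$. By (1), $h$ is nondecreasing in the second coordinate, and $h(-e_2)=0<h(e_2)$. Put $\Delta(v)=h(v)-h(-v)$. The continuous function $s\mapsto\Delta(1,s)$ is nondecreasing and tends to $\pm\infty$ as $s\to\pm\infty$. Let $s_0$ be one of its zeros, and put $x=(-s_0,1)$.

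Then $\langle x,v\rangle\Delta(v)\ge0$ for $v=(1,s)$. By homogeneity and continuity, the same holds for all $v\in H$. So $\psi(v)=\langle x,v\rangle$ satisfies (7). This gives $|b|=\langle x,b\rangle\le0$, a contradiction. ∎

### Proof of Theorem 3(b)

Put $\lambda=124/21$. We first show that
$$\lambda\,\frac{(1-t)(rt-1)}{t(1+t)}\le r\log r\qquad\text{for }r\ge1,\ t>0 .\tag{9}$$
Let $\kappa=\sqrt{2(r+1)}\ge2$. By Cauchy–Schwarz, $\kappa^2/(1+t)\le(\kappa-1)^2+1/t$. Hence
$$\frac{(1-t)(rt-1)}{t(1+t)}=\frac{\kappa^2}{1+t}-\frac1t-r\le\frac{(\kappa-2)^2}{2}.$$
So it suffices to show that
$$G(\kappa)=\log\frac{\kappa^2-2}{2}-\lambda\frac{(\kappa-2)^2}{\kappa^2-2}$$
is nonnegative on $[2,\infty)$. We have
$$G'(\kappa)=\frac{2(\kappa-8)(21\kappa^2-80\kappa+62)}{21(\kappa^2-2)^2}.$$
The quadratic factor is negative at $2$ and positive at $8$. So $G$ first increases, then decreases until $\kappa=8$, and then increases. Finally, $G(2)=0$ and $G(8)=\log31-24/7>3.433-3.429>0$. This proves (9).

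Now take $\psi=\lambda\gamma-A\log_+(1/r)$. By (8), condition (7) reads
$$\lambda(1-t^q)\frac{rt-1}{1+t}\le\log_+(1/r)+t^q\,r\log_+r .$$
This is trivial if $rt\le1$. Otherwise $r>1$, and it follows from (9), because $q\le1$ gives $t^q\ge t$. Thus
$$\lambda N\le\int A\log_+(1/r)\,dS .$$

Apply (Q3) and (Q2) to $L=Q\cap-Q$, which satisfies $h_L\le A\min(1,r)$. They bound the last integral by $n\log2$. Hence
$$m\le N\le\frac{21\log2}{124}\,n<0.12\,n,$$
so $k>0.88\,n$. ∎

### An inequality for Theorems 3(c) and 5

**Lemma 7.** Let $\ell\ge1$, $0<q\le1/(4\ell)$ and $F(r)=\min(\log r,\ell)$. For $r>0$ and $0<t\le1$,
$$F(r)+t^qrF(1/r)+3\ell(1-t^q)\frac{rt-1}{1+t}\le0,$$
with strict inequality if $t<1$.

*Proof.* Let $D$ be the sum of the first two terms and $E$ the third. We always have $D\le(1-t^qr)\log r$, which settles $t=1$. Now write $t=e^{-x}$ with $x>0$, and $r=e^y$. Then $D\le(1-e^{y-qx})y$.

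If $y\le0$ or $qx\le y<x$, then $D\le0$ and $E<0$.

If $y\ge x$, then $E\le3\ell qx(e^{y-x}-1)<y(e^{y-qx}-1)\le-D$.

If $0<y<qx$, then
$$D=F(r)-t^qry\le(1-t^q)F(r)\le(1-t^q)\,\ell\min(x,1).$$
By $q\le1/4$ and concavity,
$$\frac{1-rt}{1+t}\ge\frac{1-e^{-3x/4}}{1+e^{-x}}\ge\frac34\tanh\frac x2\ge\frac34\tanh\Big(\frac12\Big)\min(x,1)>\frac13\min(x,1).$$
So again $D+E<0$. ∎

By Lemma 7 and (8), the function $\psi=AF(r)+3\ell\gamma$ satisfies (7) whenever $q\le1/(4\ell)$. By (2), $\int_ZAF(r)\,dS\le\ell N$. Therefore
$$\int AF(r)\,dS\le\int\psi\,dS_+-2\ell N\le-2\ell N .\tag{10}$$

### Proof of Theorem 5

Take $\ell=\log(n+1)$. Since $r\le n$, we have $F(r)=\log r$. By (Q3) with $L=-Q$, the left side of (10) is nonnegative. As $N\ge0$, it follows that $N=0$ and $\int\psi\,dS_+=0$.

The first equality and (2) give $S(Z)=0$. The second, together with (6) and the strict inequality in Lemma 7, gives $h(v)=h(-v)$ for $\mu$-almost every $v$. So $S=h^{-q}\mu$ is even.

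By Minkowski's uniqueness theorem, $K$ is symmetric about $c$. Then $2\langle c,v\rangle=h(v)-h(-v)=0$ for $S$-almost every $v$, and hence $c=o$. ∎

### Proof of Theorem 3(c)

Let $P$ be the uniform probability measure on $-Q$. By (Q4), the symmetric convex set $M=\beta(Q\cap-Q)$ has $P(M)\ge0.99$. Borell's lemma [B] then gives
$$1-P(sM)\le99^{-(s+1)/2}\le e^{-2s}\qquad\text{for }s\ge1 .$$
Put $R=\beta\log(n+1)$, $\ell=\log R\ge1$ and $L=(-Q)\cap RQ$. Then $V(L)=1-\delta$ with $\delta\le(n+1)^{-2}$. Also $\log(h_L/A)\le F(r)$.

Let $z$ be the centroid of $L$. Since $-Q$ has centroid $o$ and $-Q\subset nL$,
$$-z\in\frac{\delta}{1-\delta}(-Q)\subset\frac{n\delta}{1-\delta}L .$$
So $h_{L-z}\le\big(1+\frac{n\delta}{1-\delta}\big)h_L$. Applying (Q3) to $L-z$ and using $\int A\,dS=n$, we get
$$\int AF(r)\,dS\ge\log(1-\delta)-\frac{n^2\delta}{1-\delta}\ge-\frac{(n^2+1)\delta}{1-\delta}\ge-1 .$$
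If $q\le1/(4\ell)$, this contradicts (10), because $N\ge m\ge1$. Finally, $\ell$ is at most an absolute constant times $\log\log(n+1)$. ∎

### Proof of Theorem 3(d)

Here $q>1$. Let $0<t\le1$ and $w=h(v)+h(-v)=A(v)+A(-v)$. Then $h(v)+t^qh(-v)\le2tw$. On the other hand,
$$A(v)+t^qA(-v)\ge w\max\Big(\frac1{n+1},\,t^q\Big)\ge w\,t\,(n+1)^{1/q-1}.$$
So $\psi=h-2(n+1)^{1-1/q}A$ satisfies (7). By Lemma 6, $n\le2k(n+1)^{1-1/q}$. Since $(n+1)/n\le3/2$, this gives $n+1\le(3k)^q$, contrary to the hypothesis. ∎

## 6. Proof of Theorem 4

### Part (a)

Let $S_p(K)$ be even and finitely supported, with $V(K)=1$ and $0<q\le3$. For a pair $\pm v$ in its support, after possibly exchanging $v$ and $-v$, we can write
$$h(\pm v)=\rho e^{\mp x},\qquad S(\{\pm v\})=ae^{\pm qx}$$
with $\rho,a>0$ and $x\ge0$. This pair contributes $2\rho a\cosh((q-1)x)$ to $\int h\,dS=n$.

The area of the section of $K$ orthogonal to $v$ is a log-concave function on an interval of length $2\rho\cosh x$. Its endpoint values are $ae^{\pm qx}$. Comparing with the log-linear interpolant gives
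$$1=V(K)\ge2\rho a\cosh x\,\frac{\sinh qx}{qx},$$
where the quotient is $1$ if $x=0$.

We claim that $\cosh((q-1)x)\le\cosh x\,\sinh(qx)/(qx)$. With $y=qx>0$, this is equivalent to $\coth y-1/y\le\tanh(y/q)$. So it suffices to treat $q=3$.

For $q=3$ and $u=2x$, the claim becomes $3u\le2\sinh u+\tanh u$. Both sides vanish at $0$. The derivative of the right side is $2\cosh u+\cosh^{-2}u\ge3$, by the arithmetic–geometric mean inequality. This proves the claim.

Each pair therefore contributes at most $1$ to $\int h\,dS=n$. So there are at least $n$ pairs. ∎

### Parts (b) and (c)

Let $H=\mathbb R^k$ with $k\ge3$, and let $e=(1,\dots,1)$. For $0<s<1-2/k$, put
$$L_s=[-1-s,\,1-s]^k\cap\{x:\langle x,e\rangle\ge0\}.$$
Let $U$ be a sum of $k-1$ independent uniform random variables on $[-1,1]$, and put $J_s(y)=\mathbb E\,(y+U-ks)_+^m$.

By (3), the measure $S_p(K(L_s))$ is supported on $\{\pm e_1,\dots,\pm e_k\}$. Its mass at $\pm e_i$ is
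$$2^{k-1}\omega_m(1\mp s)^qJ_s(\pm1)>0 .$$
This proves the last assertion of (c). The measure is a multiple of $\sigma_k$ exactly when
$$q=q(s):=\frac{\log\big(J_s(1)/J_s(-1)\big)}{\log\big((1+s)/(1-s)\big)} .$$
The function $q(s)$ is continuous and tends to $\infty$ as $s\downarrow0$. So it takes every value greater than its infimum. This proves (c).

For (b), let $m=1$, fix $\lambda>0$, and put $s=\lambda/\sqrt{3k}$. Let $\Gamma$ be a standard Gaussian variable. As $k\to\infty$, the central limit theorem and the boundedness of the normalized second moments give
$$J_s(1)-J_s(-1)=\int_{-1}^1\mathbb P(U>ks-y)\,dy\longrightarrow2\,\mathbb P(\Gamma>\lambda),$$
$$J_s(-1)\sim\sqrt{k/3}\;\mathbb E(\Gamma-\lambda)_+ .$$
Consequently,
$$q(s)\longrightarrow\frac{3\,\mathbb P(\Gamma>\lambda)}{\lambda\,\mathbb E(\Gamma-\lambda)_+}.$$
By the standard Gaussian tail asymptotics, this limit tends to $3$ as $\lambda\to\infty$. So every $q>3$, that is, every $p<-2$, is attained for all sufficiently large $k$. ∎

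## References

[B] C. Borell, *Convex measures on locally convex spaces*, Ark. Mat. 12 (1974).

[BBCY] G. Bianchi, K. J. Böröczky, A. Colesanti, D. Yang, *The $L_p$-Minkowski problem for $-n<p<1$*, Adv. Math. 341 (2019); arXiv:1710.04401.

[BH] K. J. Böröczky, M. Henk, *Cone-volume measure of general centered convex bodies*, Adv. Math. 286 (2016).

[BHe] K. J. Böröczky, P. Hegedűs, *The cone volume measure of antipodal points*, Acta Math. Hungar. 146 (2015).

[BK] P. Bizeul, B. Klartag, *Distances between non-symmetric convex bodies: optimal bounds up to polylog factors*, arXiv preprint (2025).

[CLZ] S. Chen, Q.-R. Li, G. Zhu, *On the $L_p$ Monge–Ampère equation*, J. Differential Equations 263 (2017).

[LSX] Y. Liu, Q. Sun, G. Xiong, *The centered logarithmic Brunn–Minkowski inequality*, arXiv:2610.10152.

[MP] V. Milman, A. Pajor, *Entropy and asymptotic geometry of non-symmetric convex bodies*, Adv. Math. 152 (2000).

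[O] OpenAI, *The logarithmic Brunn–Minkowski conjecture*, preprint (2026), github.com/openai/math.

[S] C. Saroglou, *A non-existence result for the $L_p$-Minkowski problem*, arXiv:2109.06545.

[Sch] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[Sh] J. Shan, *The discrete $L_p$ Minkowski problem for negative $p$*, arXiv:2609.01429.
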